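\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\cH{{\mathcal H}}
\def\cyc{{\mathrm{cyc}}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Pseudo-nullity and capitulation]
{Greenberg's generalized conjecture for a positive density of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granting the recently announced algebraic independence of $p$-adic logarithms,
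we prove that every totally imaginary number field with symmetric Galois group
satisfies Greenberg's generalized conjecture for more than $69\%$ of all primes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Let $k$ be a number field of degree $n$, with $r_1$ real and $r_2\geq 1$ complex
places. Let $p$ be a prime, assumed odd if $r_1>0$. Write $A_E$ for the $p$-part
of the class group of a number field $E$, and $A'_E$ for the $p$-part of the class
group of $\O_E[1/p]$. To a $\Z_p^d$-extension $K/k$ one attaches the modules
$$X_K:=\varprojlim_E A_E,\quad X'_K:=\varprojlim_E A'_E,\quad A_K:=\varinjlim_E A_E,$$
with $E$ ranging over the finite layers. Extending theorems of Iwasawa
\cite{iwa73}, Lai and Tan \cite{lt19} show that the capitulation kernel
$\dot X_K\subset X_K$ is pseudo-null, and that the dual $W_K$ of $A_K$ is
pseudo-isomorphic to $X_K$ with the Galois action inverted. In particular, all
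classes can capitulate only if $X_K$ is pseudo-null, which we write as
$X_K\sim 0$. Greenberg's generalized conjecture \cite[Conjecture 3.5]{gre01}
predicts that $X_{\tilde k}\sim 0$, where $\tilde k$ is the compositum of all
$\Z_p$-extensions of $k$.

If $A_k=0$ and only one prime lies over $p$, then $X_{\tilde k}=0$ by
\cite{iwa56}. Minardi \cite{min86} proves the conjecture for imaginary quadratic
fields with $A_k=0$. His method has been carried over to completely split primes of
other fields by Itoh \cite{ito11}, Fujii \cite{fuj17}, Kataoka \cite{kat17} and
Yanagisawa \cite{yan26}, at the price of further hypotheses on units or Iwasawa
invariants. These resemble the condition of not being a Wieferich prime, and for a
general field they are not known to hold infinitely often. For cyclotomic fields
see \cite{mcc01,sha08}, and for other criteria see \cite{ngu25}. In this note we
find a large set of primes for which no such hypothesis is needed.

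Fix an embedding $\bar\Q\subset\bar\Q_p$ and let $\log$ be the $p$-adic logarithm
with $\log p=0$. Our theorems depend on the following statement.
\vskip5pt
\noindent
(AI): If $\alpha_1,\dots,\alpha_m\in\bar\Q^*$ and $\log\alpha_1,\dots,\log\alpha_m$
are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\vskip5pt
\noindent
This is a special case of the $p$-adic Schanuel conjecture, of which a proof was
announced in December 2026 \cite{oai26}. We have not checked that proof, so we
keep (AI) as an explicit hypothesis. It enters only through Lemma \ref{l:spec}.

For a prime $w$ of $k$ over $p$, let $J_w$ be the set of embeddings
$k\longrightarrow\bar\Q$ that induce $w$, and put $n_w:=|J_w|=[k_w:\Q_p]$. We call
$v\mid p$ {\em dominant} if, for some embedding $\bar\Q\longrightarrow\C$, every
archimedean place of $k$ is induced by an element of $J_v$.

\begin{mytheorem}\label{t:main}
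Assume {\em (AI)}. If $k$ has a dominant prime $v$ and $p$ does not divide the
class number of $\O_k[1/v]$, then $X_{\tilde k}\sim 0$ and $A_{\tilde k}=0$.
\end{mytheorem}

Thus every class of $p$-power order in every layer capitulates in $\tilde k$, and
$\dot X_{\tilde k}=X_{\tilde k}$. For a generic field, dominance is just an
inequality on the local degree.

\begin{mytheorem}\label{t:density}
Suppose the normal closure of $k/\Q$ has Galois group $S_n$, and assume {\em (AI)}
for all primes. Then $X_{\tilde k}\sim 0$ and $A_{\tilde k}=0$ whenever $A_k=0$ and
$n_v\geq r_1+r_2$ for some $v\mid p$. The set of these $p$ has density
$$\sum_{j=r_1+r_2}^n\frac1j\quad\text{if } r_1>0,\qquad\qquad
\sum_{j=n/2}^n\frac1j-\frac{2}{n^2}\;>\;\ln 2\quad\text{if } r_1=0.$$
\end{mytheorem}

For totally imaginary fields of degree $2$, $4$, $6$ the density is $1$, $23/24$,
$161/180$. We claim nothing new for $n\leq 3$. For $S_n$-fields with $n\geq 4$, the
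only set of positive density that was previously covered, to our knowledge, is the
set of inert primes, of density $1/n$.

Both theorems are proved in \S\ref{su:plane}. The group theory there is that of
Minardi. The new point is that dominance provides the $\Z_p$-extension on which his
argument runs, and is inherited by its layers. The passage from a smaller extension
to $\tilde k$, and from pseudo-nullity to capitulation, is known in various forms
\cite{min86,ban03,ln00,mcc01}. We give a short proof of the form we need in
Lemma \ref{l:up}.

Without a dominant prime we do not obtain the conjecture. We can, however, prove it
locally at the trivial character, whatever the class number is.

\begin{mytheorem}\label{t:local}
Assume {\em (AI)}. Suppose that for some non-real embedding
$\sigma:k\longrightarrow\C$, every prime over $p$ of the subfield
$k_0:=\sigma^{-1}(\R)$ lies under at least two primes of $k$. Then the
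characteristic series of $X_{\tilde k}$ does not vanish at the trivial character.
Furthermore:
\begin{enumerate}
\item[(a)] If $p$ is unramified in $k$ and $X'_{k^\cyc}$ is finite, where $k^\cyc$
is the cyclotomic $\Z_p$-extension, then $X_{\tilde k}\sim 0$ and $A_{\tilde k}=0$.
\item[(b)] If $r_2(r_2+1)>\sum_{w\mid p}n_w(n_w+1)$, then $X_{\tilde k}$ has a
non-zero pseudo-null submodule.
\end{enumerate}
\end{mytheorem}

The hypothesis on $k_0$ holds for every $k$ if $p$ splits completely. If $\Q$ is the
only proper subfield of $k$, it holds as soon as two primes lie over $p$. The
conclusion of (b) is the weak form of Greenberg's generalized conjecture (see
\cite{mur23}), which therefore holds, under (AI), for all totally imaginary fields of
degree at least $8$ at all completely split primes.

Theorem \ref{t:local} is proved in \S\ref{su:local}. We bound the tangent cone of the
support of $X_{\tilde k}$ by means of cup products, an idea due in geometry to Green
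and Lazarsfeld \cite{gl87}. Cup products were applied to Greenberg's conjecture by
McCallum and Sharifi \cite{ms03}. The main step here is the degeneration of the
logarithm in Proposition \ref{p:codim}.

\subsection{Notation and conventions}\label{su:notation}
Let $\P$ be the set of primes of $k$ over $p$. Put $s:=|\P|$ and
$J:=\Hom(k,\bar\Q)=\bigsqcup_{w\in\P}J_w$. The valuations $\ord$ on $\bar\Q_p$ and
$\ord_w$ on $k_w$ take the value $1$ at $p$. Put $\V_E:=\O_E[1/p]^*$. Once an
embedding $\bar\Q\longrightarrow\C$ has been chosen, $|\cdot|$ is the resulting
absolute value and $c$ the complex conjugation. The real logarithm is $\ln$.

For a $\Z_p^d$-extension $K/k$ put $\Gamma:=\Gal(K/k)$ and $\Lambda:=\Z_p[[\Gamma]]$.
Let $\mathscr I$ be the augmentation ideal and $\Gamma_w$ the decomposition group at
$w$. A finitely generated $\Lambda$-module is pseudo-null if its support contains no
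prime of height at most one, that is, if it has Krull dimension at most $d-1$. We
identify $X_K$ with the Galois group of the maximal unramified abelian pro-$p$
extension of $K$, and $X'_K$ with its quotient by the decomposition groups over $p$.

\section{Logarithms of $p$-units}\label{s:log}

\subsection{Specialization}\label{su:spec}
For a finite Galois extension $N/\Q$, let $\mathcal R_N\subset\bar\Q_p$ be the
$\Q$-algebra generated by $\log\V_N$. The next lemma is the usual device for deducing
the conjectures of Leopoldt and Gross--Kuz'min from (AI), see \cite{jau85,das23}.

\begin{lemma}\label{l:spec}
Assume {\em (AI)}. Let $\Omega$ be a field of characteristic zero and
$\lambda:\V_N\longrightarrow\Omega$ a homomorphism with $\lambda(p)=0$. There is a ring
homomorphism $\mathcal R_N\longrightarrow\Omega$ sending $\log x$ to $\lambda(x)$ for all
$x\in\V_N$. In particular, the rank of a matrix $(\log x_{ij})$ is at least that of
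$(\lambda(x_{ij}))$.
\end{lemma}
\begin{proof}
The kernel of $\log$ on $\Q\otimes\V_N$ is the line spanned by $p$. By (AI),
$\mathcal R_N$ is the symmetric algebra of the quotient by this line, and $\lambda$ is a
linear map on that quotient.
\end{proof}

\subsection{The characters of $\Gal(\tilde k/k)$}\label{su:char}
Put $\W:=\Hom_{\Z_p}(\Gal(\tilde k/k),\bar\Q_p)$, a space of dimension at least
$r_2+1$. The composition of $\chi\in\W$ with the reciprocity map at $w\in\P$ has the
form
\begin{equation}\label{e:chiw}
\chi_w(x)=\sum_{\tau\in J_w}a_\tau\log \tau x+\phi_w\ord_w(x),\qquad x\in k_w^*.
\end{equation}
By class field theory and the finiteness of the class number, this identifies $\W$
with the space of pairs $(a,\phi)\in\bar\Q_p^J\times\bar\Q_p^{\P}$ such that
\begin{equation}\label{e:rec}
\sum_{w\in\P}\chi_w(x)=0\quad\text{for all } x\in\V_k.
\end{equation}
The character $\chi$ is unramified at $w$ exactly when $a$ vanishes on $J_w$. It is
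trivial on the decomposition group exactly when, in addition, $\phi_w=0$.

\begin{proposition}\label{p:dominant}
Assume {\em (AI)} and let $v$ be dominant.
\begin{enumerate}
\item[(a)] There is a $\Z_p$-extension $L\neq k^\cyc$ of $k$, unramified outside $v$,
in which no prime of $\P$ splits completely.
\item[(b)] The prime $v$ splits completely in no $\Z_p$-extension of $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\bar\Q\longrightarrow\C$ as in the definition of dominance. We apply Lemma
\ref{l:spec} to the normal closure of $k$ and
$$\lambda(x):=\ln|x|-\ord(x)\ln p.$$
If $u\in\P$, $x\in\O_k[1/u]^*$ and $\tau\notin J_u$, then $\lambda(\tau x)=\ln|\tau x|$.
By Dirichlet's theorem, the logarithms of the $r_1+r_2$ archimedean absolute values form
a basis of $\Hom(\O_k[1/u]^*,\R)$.

We prove (a). If $\P=\{v\}$, any $L\neq k^\cyc$ will do, and one exists since
$r_2\geq 1$. Otherwise let $w\in\P$, $w\neq v$, and take $u=w$. As $J_v$ induces all
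archimedean places, the matrix $(\lambda(\tau x))$ with $\tau\in J_v$ and
$x\in\O_k[1/w]^*$ has rank $r_1+r_2$. Hence so has $(\log\tau x)$. Thus some
combination $\sum_{\tau\in J_v}a_\tau\log\tau x$ vanishes on $\O_k^*$ but not on
$\O_k[1/w]^*$. On $\V_k$ it equals $-\sum_{w'\in\P}\phi_{w'}\ord_{w'}(x)$ for some
$\phi$ with $\phi_w\neq0$. By \eqref{e:rec}, we have found a character that is
unramified outside $v$ and non-zero on the Frobenius at $w$.

Consequently, in the $\Q_p$-vector space of $\Q_p$-valued characters unramified outside
$v$, those that vanish on the Frobenius at $w$ form a proper subspace. A character
outside these $s-1$ subspaces cuts out a $\Z_p$-extension $L$ in which no $w\neq v$ in
$\P$ splits completely. It must ramify at $v$. It differs from $k^\cyc$, which ramifies
at every prime of $\P$.

For (b), suppose $\chi=(a,\phi)\in\W$ has $\chi_v=0$. Then \eqref{e:rec} gives
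$$\sum_{\tau\notin J_v}a_\tau\log\tau x=0\quad\text{for all }x\in\O_k[1/v]^*.$$
By dominance, $\tau\notin J_v$ implies $c\tau\in J_v$, so the embeddings outside $J_v$
induce pairwise distinct archimedean places. Taking $u=v$ above, we see that the
functions $\lambda(\tau x)$, $\tau\notin J_v$, are linearly independent on
$\O_k[1/v]^*$. Hence so are the functions $\log\tau x$, and $a=0$. Thus $\chi$ is
everywhere unramified, so $\chi=0$.
\end{proof}

\section{The second cohomology group}\label{s:h2}

\subsection{The module $\cH_K$}\label{su:h}
Let $G_E$ be the Galois group of the maximal extension of $E$ unramified outside $p$
and $\infty$. For a $\Z_p^d$-extension $K/k$ define
$$\cH_K:=\varprojlim_E\coh^2(G_E,\Z_p(1)),$$
the limit being taken over corestrictions. We recall some standard facts. Kummer theory
and the description of the Brauer group \cite[Chapter VIII]{nsw} give
$\coh^1(G_k,\Z_p(1))=\Z_p\otimes\V_k$ and the exact sequence
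\begin{equation}\label{e:four}
0\longrightarrow X'_K\longrightarrow\cH_K\longrightarrow
\bigoplus_{w\in\P}\Z_p[[\Gamma/\Gamma_w]]\longrightarrow\Z_p\longrightarrow 0,
\end{equation}
in which the middle arrow comes from the local invariants. This also holds for $K=k$.

Under our assumption on $p$, the group $G_k$ has $p$-cohomological dimension at most
two. There is therefore a complex $C=[C^0\to C^1\to C^2]$ of finitely generated free
$\Lambda$-modules such that $C\otimes_\Lambda M$ computes the cohomology of $G_k$ with
coefficients in $M(1)$, compatibly with connecting maps, for every finitely or
cofinitely generated $\Lambda$-module $M$. Here $G_k$ acts on $M$ through the inverse of
$G_k\longrightarrow\Gamma$. See \cite[\S4.2, \S8.4]{nek06} and
\cite[Proposition 1.6.5]{fk06}. By Shapiro's lemma $\cH_K=\coh^2(C)$. Since this is the
top cohomology, every intermediate $\Z_p^e$-extension $K'/k$ satisfies
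\begin{equation}\label{e:descent}
(\cH_K)_{\Gal(K/K')}\simeq\cH_{K'}.
\end{equation}

\begin{lemma}\label{l:up}
Let $K/k$ be a $\Z_p^d$-extension with $d\geq 2$.
\begin{enumerate}
\item[(a)] If $\cH_{K'}\sim0$ for an intermediate $\Z_p^e$-extension $K'/k$, then
$\cH_K\sim 0$.
\item[(b)] A prime of height at most one in the support of $X_K$ lies in the support of
$\cH_K$.
\item[(c)] If $k^\cyc\subset K$ and $\cH_K\sim 0$, then $A_K=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:descent}, $\cH_{K'}$ is the quotient of $\cH_K$ by $d-e$ elements of the
maximal ideal. Hence $\dim\cH_K\leq (e-1)+(d-e)$, which proves (a).

The kernel of $X_K\longrightarrow X'_K$ is generated by the decomposition groups at the
primes $u$ of $K$ over $p$. Such a group is procyclic. If $u\mid w$, then $\Gamma_w$ acts
trivially on it, because an unramified extension of $K_u$ is abelian over $k_w$. So the
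kernel is a quotient of $\bigoplus_w\Z_p[[\Gamma/\Gamma_w]]$. Since $\Z_p\sim0$ for
$d\geq2$, assertion (b) follows from \eqref{e:four}.

To prove (c), write $M^*:=\Hom_\Lambda(M,\Lambda)$, and let $Z$ and $B$ be the kernel and
the image of $C^1\longrightarrow C^2$. As $\cH_K=C^2/B$ is pseudo-null,
$\Ext^i_\Lambda(\cH_K,\Lambda)=0$ for $i=0,1$, so $(C^2)^*=B^*$. The cokernel of
$(C^2)^*\longrightarrow(C^1)^*$ therefore embeds into $Z^*$ and is torsion free. Taking
for $M$ the Pontryagin dual of $\Lambda$, we see that the dual of
$\coh^1(G_K,\mu_{p^\infty})$ is the middle homology of $C^*$, up to inverting the action
of $\Gamma$. Hence it is torsion free too.

An element of $\coh^1(G_K,\mu_{p^\infty})$ is a class
$x\otimes p^{-m}\in K^*\otimes\Q_p/\Z_p$ such that the ideal $(x)$ is a $p^m$th power
away from $p$. All primes over $p$ are infinitely ramified in $K$, so
$(x)=\mathfrak a^{p^m}$ in some layer. Sending $x\otimes p^{-m}$ to the class of
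$\mathfrak a$ defines a surjection onto $A_K$. Thus the dual $W_K$ of $A_K$ is torsion
free. It is also torsion, by \cite[\S1.1]{lt19}. Hence $A_K=0$.
\end{proof}

\subsection{A $\Z_p^2$-extension}\label{su:plane}
In this subsection we fix $v\in\P$ such that $p$ does not divide the class number of
$\O_k[1/v]$. The following lemma is a variant of \cite{iwa56}.

\begin{lemma}\label{l:iwasawa}
If $E/k$ is a finite Galois $p$-extension unramified outside $v$, then $E$ has only one
prime over $v$, and $A'_E=0$.
\end{lemma}
\begin{proof}
If the decomposition group at $v$ were proper, it would lie in a normal subgroup of index
$p$. The fixed field would be an unramified cyclic extension of $k$ of degree $p$ in
which $v$ splits, contrary to the hypothesis. Now let $E'$ be the maximal unramified
abelian $p$-extension of $E$ in which the primes over $p$ split completely. It is a
Galois $p$-extension of $k$ unramified outside $v$, so it too has only one prime over
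$v$. Hence $E'=E$.
\end{proof}

The next proposition does not use (AI).

\begin{proposition}\label{p:plane}
Let $L\neq k^\cyc$ be a $\Z_p$-extension of $k$, unramified outside $v$, in which no
prime of $\P$ splits completely. Let $E$ be a finite layer such that no prime over $p$
decomposes in $L/E$. Suppose the prime of $E$ over $v$ splits completely in no
$\Z_p$-extension of $E$. Then $\cH_K\sim0$ for the $\Z_p^2$-extension $K:=Lk^\cyc$.
\end{proposition}
\begin{proof}
Put $\Psi:=\Gal(K/L)\simeq\Z_p$. Inside the extension of $K$ with Galois group $X'_K$,
let $M$ be the maximal subfield that is abelian over $L$. It is Galois over $k$, and
since $\Psi$ is procyclic,
$$\Gal(M/K)=(X'_K)_\Psi.$$
For each of the finitely many primes $u$ of $L$ over $p$, let $D_u\subset\Gal(M/L)$ be the
decomposition group. The extension $M/L$ is unramified outside $p$, and $X'_L=0$ by
Lemma \ref{l:iwasawa}. Therefore the groups $D_u$ generate $\Gal(M/L)$.

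The primes over $p$ split completely in $M/K$, so $D_u$ injects into $\Psi$. The group
$\Gal(L/E)$ fixes $u$, hence acts on $D_u$ by conjugation. This action is trivial,
because the action on $\Psi$ is. Thus $\Gal(M/L)$ is central in $\Gal(M/E)$ with
procyclic quotient. It follows that $\Gal(M/E)$ is abelian, and it is finitely generated
over $\Z_p$.

By the hypothesis on $E$, the decomposition group of the prime over $v$ is open in
$\Gal(M/E)$. It meets $\Gal(M/K)$ trivially. Hence $(X'_K)_\Psi$ is finite, so that
$\dim X'_K\leq1$, and $\Gamma_v$ is open in $\Gamma$. For $w\neq v$ in $\P$, the inertia
group is an infinite subgroup of $\Psi$, while $\Gamma_w$ has infinite image in
$\Gamma/\Psi$. So $\Gamma_w$ is open as well. Now \eqref{e:four} gives $\dim\cH_K\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{t:main}}]
Take $L$ from Proposition \ref{p:dominant}(a). The decomposition groups over $p$ are open
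in $\Gal(L/k)$, and we let $E$ be the fixed field of their intersection. By Lemma
\ref{l:iwasawa}, $E$ has a single prime $v_E$ over $v$, so $J_{v_E}$ consists of all
extensions to $E$ of the elements of $J_v$. For any embedding $\tau$ of $E$, one of
$\tau$ and $c\tau$ restricts to an element of $J_v$. Hence $v_E$ is dominant.

Proposition \ref{p:dominant}(b), applied to $E$, supplies the last hypothesis of
Proposition \ref{p:plane}. So $\cH_{Lk^\cyc}\sim0$. The three parts of Lemma \ref{l:up}
now give $\cH_{\tilde k}\sim0$, $X_{\tilde k}\sim0$ and $A_{\tilde k}=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{t:density}}]
As the embedding $\bar\Q\longrightarrow\C$ varies, the permutation $c$ of $J$ runs
through a conjugacy class of $S_n$, namely all products of $r_2$ disjoint
transpositions. If $n_v\geq r_1+r_2$, then $J\setminus J_v$ has at most $r_2$ elements,
and we can choose $c$ to move all of them into $J_v$. So $v$ is dominant and Theorem
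\ref{t:main} applies.

Only finitely many $p$ are ramified or divide the class number. By Chebotarev's theorem,
the density in question is the proportion of permutations with a cycle of length at least
$r_1+r_2$. The mean number of cycles of length $j$ is $1/j$. A permutation has at most one
cycle of length at least $r_1+r_2$, unless $r_1=0$ and it is a product of two cycles of
length $n/2$. The latter permutations have proportion $2/n^2$. This gives the two
formulas. Finally, for $n=2m$, the convexity of $1/x$ yields
$$\sum_{j=m}^{2m}\frac1j\geq\ln2+\frac{3}{4m}>\ln 2+\frac{2}{n^2}.\qedhere$$
\end{proof}

\section{Localization at the augmentation ideal}\label{s:aug}
From now on $K=\tilde k$, so that $d\geq r_2+1\geq2$, and the hypotheses of Theorem
\ref{t:local} are in force. In particular $s\geq2$. The ring $R:=\Lambda_{\mathscr I}$ is
regular local of dimension $d$, with residue field $\Q_p$. Its maximal ideal
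$\mathfrak m$ satisfies $\mathfrak m/\mathfrak m^2=\Q_p\otimes_{\Z_p}\Gamma$, so the
elements of its associated graded ring are polynomial functions on $\W$.

\subsection{The linear part of a presentation}\label{su:linear}
For $\chi\in\W$ consider the matrix $B(\chi):=(\chi_w(x))$, where $w\in\P$ and $x$ runs
through a basis of $\V_k$ modulo torsion. By \eqref{e:rec} its rank is at most $s-1$. Let
$\mathcal Z\subset\mathbb P(\W)$ be the locus where the rank is smaller.

\begin{lemma}\label{l:linear}
The module $R\otimes\cH_K$ has a presentation with $s-1$ generators and $r_1+r_2-1+s$
relations. If its support contains a prime of height at most one, then $\mathcal Z$
contains a hypersurface of $\mathbb P(\W)$.
\end{lemma}
\begin{proof}
The complex $R\otimes C$ is the sum of a contractible complex and a free complex whose
differentials vanish modulo $\mathfrak m$. The ranks of the latter are the dimensions of
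$\coh^i(G_k,\Q_p(1))$ for $i=0,1,2$, which are $0$, $r_1+r_2-1+s$ and $s-1$. Its
differential $D$ is the required presentation matrix.

Let $D_1$ be the class of $D$ modulo $\mathfrak m^2$, a matrix of linear forms on $\W$.
For $\chi\in\Hom(\Gamma,\Z_p)$, make $\Q_p[\eta]/(\eta^2)$ an $R$-algebra by
$\gamma\mapsto1+\chi(\gamma)\eta$. Then $D_1(\chi)$ is the connecting map from $\coh^1$
to $\coh^2$ of
$$0\longrightarrow\Q_p(1)\longrightarrow\bigl(\Q_p[\eta]/(\eta^2)\bigr)(1)
\longrightarrow\Q_p(1)\longrightarrow0,$$
which is, up to sign, the cup product with $\chi$. The local invariants identify
$\coh^2(G_k,\Q_p(1))$ with the vectors of sum zero in $\Q_p^{\P}$. Up to a common sign,
the invariants of $\chi\cup x$ are the numbers $\chi_w(x)$. By linearity, $D_1(\chi)$ and
$B(\chi)$ have the same rank for every $\chi\in\W$.

If the support contains a prime of height at most one, then some non-zero
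$g\in\mathfrak m$ divides all minors of $D$ of size $s-1$, because $R$ is factorial. Each
such minor of $D_1$ is either zero or the initial form of the corresponding minor of $D$.
So it is divisible by the initial form of $g$, which has positive degree.
\end{proof}

\subsection{A degeneration of the logarithm}\label{su:degen}
Let $N$ be the normal closure of $k$ and $G:=\Gal(N/\Q)$. Fix an embedding
$\bar\Q\longrightarrow\C$, and view the $\sigma$ of Theorem \ref{t:local} as an element
of $J$. The group $G$ acts on vectors indexed by $J$ by $(ga)_{g\tau}=a_\tau$. Write
$\langle a\rangle_w$ for the mean of $a$ over $J_w$. Let $\mathbf 1$ be the constant
vector with entries $1$, and let $\delta$ be the vector with entry $1$ at $\sigma$, entry
$-1$ at $c\sigma$, and $0$ elsewhere. Put $e:=|G|^{-1}\sum_{g\in G}g$.

\begin{lemma}\label{l:psi}
There is $\psi\in\Q[G]$ of augmentation zero such that the numbers
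$\theta_w:=\langle\psi\delta\rangle_w$, $w\in\P$, are non-zero and pairwise distinct.
\end{lemma}
\begin{proof}
Given $w$, we claim that $g\sigma\in J_w$ and $gc\sigma\notin J_w$ for some $g\in G$.
Otherwise the set $\{g\mid g\sigma\in J_w\}$ would be stable under right multiplication
by $c$ and by $\Gal(N/\sigma k)$, which together generate $\Gal(N/\sigma k_0)$. Then $J_w$
would contain all extensions to $k$ of some embedding of $k_0$, and $w$ would be the only
prime over its restriction to $k_0$. This is excluded.

For such a $g$ we have $\langle g\delta\rangle_w>0$, and $\langle g\delta\rangle_{w'}\leq0$
for $w'\neq w$. Hence $\theta_w$ and $\theta_w-\theta_{w'}$ are non-zero linear forms in
$\psi\in\Q[G]$. Choose $\psi$ outside their kernels. Since $e\delta=0$, we may subtract a
multiple of $e$ to make the augmentation zero.
\end{proof}

\begin{proposition}\label{p:codim}
The locus $\mathcal Z$ contains no hypersurface of $\mathbb P(\W)$.
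\end{proposition}
\begin{proof}
In the coordinates $(a,\phi)$, the equations \eqref{e:rec} and the minors of $B(\chi)$ of
size $s-1$ have coefficients in $\mathcal R_N$. They define a projective scheme over
$\mathcal R_N$ whose generic fibre becomes $\mathcal Z$ over $\bar\Q_p$. For $\lambda$ as
in Lemma \ref{l:spec}, define $\W_\lambda$ and
$\mathcal Z_\lambda\subset\mathbb P(\W_\lambda)$ by replacing $\log$ with $\lambda$ in
\eqref{e:chiw}. The dimension of the fibres is upper semicontinuous, so
$\dim\mathcal Z\leq\dim\mathcal Z_\lambda$. It suffices to find $\lambda$ such that
$\dim\W_\lambda=r_2+1$ and $\mathcal Z_\lambda$ misses a line of $\mathbb P(\W_\lambda)$.
Indeed, then $\dim\mathcal Z\leq r_2-2$, whereas a hypersurface of $\mathbb P(\W)$ has
dimension at least $r_2-1$.

Let $\Omega$ be an algebraic closure of $\C((\epsilon))$, with its non-archimedean
absolute value $\|\cdot\|$. Thus $\|\epsilon\|<1$, and non-zero complex numbers have
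absolute value $1$. For a vector, $\|\cdot\|$ denotes the maximum over the entries. Put
$\mathcal U:=\Q\otimes\O_N^*$ and choose a $G$-stable decomposition
$\Q\otimes\V_N=\mathcal U\oplus\mathcal C$. As $\mathcal U^G=0$, we have
$p\in\mathcal C$. Define
$$\varphi=\sum_g\varphi_g\, g:=e-1+\epsilon\psi,\qquad
\lambda(x):=\ln|x_{\mathcal U}|+\sum_{g\in G}\varphi_g\ord(gx),$$
where $x_{\mathcal U}$ is the component of $x$ in $\mathcal U$. Since $\varphi$ has
augmentation zero, $\lambda(p)=0$.

The space $\Q\otimes\V_k$ is spanned by the units of $k$ and by elements
$\pi_w\in\mathcal C$, $w\in\P$, with $\ord(\tau\pi_w)=1$ for $\tau\in J_w$ and
$\ord(\tau\pi_w)=0$ otherwise. We evaluate \eqref{e:rec} on the units, using Dirichlet's
theorem, and on the $\pi_w$. This shows that $(a,\phi)\in\W_\lambda$ if and only if
\begin{equation}\label{e:wlambda}
a_\tau+a_{c\tau}\ \text{is independent of }\tau,\qquad
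\phi_w=-n_w\langle\varphi a\rangle_w\ \text{ for all }w.
\end{equation}
In particular $\dim\W_\lambda=r_2+1$. We show that $\mathcal Z_\lambda$ misses the line
$$a=x\delta+y\mathbf 1,\qquad (x:y)\in\mathbb P^1(\Omega).$$

Suppose a point of this line lies in $\mathcal Z_\lambda$. Then there is a non-constant
$t\in\Omega^{\P}$ with $\sum_wt_w\chi_w=0$ on $\V_k$. In other words
$(b,(t_w\phi_w)_w)\in\W_\lambda$, where $b_\tau:=t_wa_\tau$ for $\tau\in J_w$. Let $w_0$
and $w_1$ be the primes induced by $\sigma$ and $c\sigma$. They may coincide. After
subtracting a constant from $t$ and rescaling, we may assume that
$$t_{w_0}=0,\qquad\|t\|=1,\qquad\max(\|x\|,\|y\|)=1.$$
Let $m$ be the mean of $b$ over $J$. The first condition in \eqref{e:wlambda} gives
\begin{equation}\label{e:U}
b_\tau+b_{c\tau}=2m\quad\text{for all }\tau\in J.
\end{equation}
The second gives $\langle\varphi b\rangle_w=t_w\langle\varphi a\rangle_w$. The term $-1$
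of $\varphi$ contributes equally to both sides, while $eb=m\mathbf 1$, $ea=y\mathbf 1$
and $\psi\mathbf 1=0$. Therefore
\begin{equation}\label{e:P}
m+\epsilon\langle\psi b\rangle_w=t_w(y+\epsilon x\theta_w)\quad\text{for all }w\in\P.
\end{equation}

Taking $w=w_0$ in \eqref{e:P}, we get $\|m\|\leq\|\epsilon\|\,\|b\|$. It follows that
\begin{equation}\label{e:big}
\|y+\epsilon x\theta_w\|\leq\|\epsilon\|\,\|b\|\quad\text{whenever }\|t_w\|=1.
\end{equation}
As $\|b\|\leq1$, this forces $\|y\|\leq\|\epsilon\|$. So $\|x\|=1$, and we may take $x=1$.
We have $b_\sigma=0$, hence $b_{c\sigma}=2m$ by \eqref{e:U}. Every other entry of $b$ has
the form $yt_w$. Thus $\|b\|\leq\max(\|m\|,\|y\|)$, and together with
$\|m\|\leq\|\epsilon\|\,\|b\|$ this gives
\begin{equation}\label{e:small}
\|b\|\leq\|y\|\leq\|\epsilon\|,\qquad\|m\|\leq\|\epsilon y\|.
\end{equation}
Since $t_{w_1}(y-1)=b_{c\sigma}=2m$, we also have $\|t_{w_1}\|<1$.

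Now choose $w$ with $\|t_w\|=1$, so that $w\neq w_0,w_1$. By \eqref{e:big} and
\eqref{e:small},
\begin{equation}\label{e:theta}
\|y/\epsilon+\theta_w\|<1.
\end{equation}
As $\theta_w$ is a non-zero rational number, $y\neq0$. Take $\tau\in J_w$ and let $w'$ be
the prime induced by $c\tau$. Neither $\tau$ nor $c\tau$ belongs to $\{\sigma,c\sigma\}$,
so \eqref{e:U} reads $y(t_w+t_{w'})=2m$. By \eqref{e:small}, $\|t_w+t_{w'}\|<1$. Hence
$w'\neq w$ and $\|t_{w'}\|=1$. Then \eqref{e:theta} holds for $w'$ too, and
$\|\theta_w-\theta_{w'}\|<1$. These are rational numbers, so $\theta_w=\theta_{w'}$,
contrary to Lemma \ref{l:psi}.
\end{proof}

\subsection{The module $X_{\tilde k}$}\label{su:local}

\begin{proof}[Proof of Theorem {\em\ref{t:local}}]
By Lemma \ref{l:linear} and Proposition \ref{p:codim}, no prime of height at most one
contained in $\mathscr I$ lies in the support of $\cH_K$. By Lemma \ref{l:up}(b) the same
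holds for $X_K$. This is the first assertion.

In the situation of (a), every $w\in\P$ is totally ramified in $k^\cyc$. By
\eqref{e:four}, the support of $\cH_{k^\cyc}$ then contains only the augmentation ideal
and the maximal ideal. Suppose $\cH_K$ is not pseudo-null, and let $(g)$ be a prime of
height one in its support. The image of $g$ in $\Z_p[[\Gal(k^\cyc/k)]]$ is not a unit, so
it lies in some prime of height one. By \eqref{e:descent}, that prime is in the support
of $\cH_{k^\cyc}$, hence is the augmentation ideal. So $g\in\mathscr I$, which we have
just excluded. Therefore $\cH_K\sim0$, and (a) follows from Lemma \ref{l:up}.

For (b) it is enough to show $R\otimes X'_K\neq0$. Indeed, the support of $X_K$ then has a
minimal prime $\mathfrak q\subset\mathscr I$. It has height at least two by the first
assertion, and $\Lambda/\mathfrak q$ embeds into $X_K$.

Suppose $R\otimes X'_K=0$. Let $d_w$ be the rank of $\Gamma_w$, so that
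$1\leq d_w\leq n_w+1$. The space
$\Tor_i^R(R\otimes\Z_p[[\Gamma/\Gamma_w]],\Q_p)=\coh_i(\Gamma_w,\Q_p)$ has dimension
$\binom{d_w}{i}$, and $\Tor_i^R(\Q_p,\Q_p)$ has dimension $\binom di$. After localization
\eqref{e:four} is a short exact sequence. Its long exact sequence, combined with the
presentation in Lemma \ref{l:linear}, gives
$$\binom d2-d-\sum_{w\in\P}\Bigl(\binom{d_w}2-d_w\Bigr)
\leq\dim\Tor_1^R(R\otimes\cH_K,\Q_p)\leq r_1+r_2-1+s.$$
The function $\binom j2-j$ is non-decreasing on integers $j\geq1$. So the inequality
persists if we replace $d$ by $r_2+1$ and $d_w$ by $n_w+1$. Since
$\sum_w(n_w+1)=r_1+2r_2+s$, it becomes
$$\binom{r_2+1}2\leq\sum_{w\in\P}\binom{n_w+1}2,$$
contrary to the hypothesis of (b).
\end{proof}

\end{document}
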